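\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\hH}{\widehat{H}}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Unexpected Stein fillings and their intersection forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plamenevskaya and Starkston proved that the link of a rational surface singularity with reduced fundamental cycle can have arbitrarily many simply-connected Stein fillings that are not Milnor fibers. We give a short proof of their theorem. The fillings come from one substitution in a planar monodromy factorization, and an elementary lattice argument compares them with Milnor fibers. No boundary data are needed: the fillings already differ from all Milnor fibers in their intersection forms.
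\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Plamenevskaya and Starkston \cite[Theorem 1.1]{PS}, on Stein fillings of singularity links that do not come from smoothings.

Let $(X,0)$ be a normal complex surface singularity, and let $(Y,\xi)$ be its link with the canonical contact structure. The Milnor fiber of a smoothing of $X$ is a Stein filling of $(Y,\xi)$. Since $\xi$ is determined by the oriented manifold $Y$ \cite{CNPP}, other singularities may contribute fillings too. By a \emph{Milnor filling} we mean the Milnor fiber of any smoothing of any normal singularity with link $Y$. We consider \emph{rational singularities with reduced fundamental cycle}. These are the singularities whose minimal resolution graph is a tree of rational curves in which each vertex $v$ has valency $\val(v)\le -v\cdot v$.

Let $G_m$ be the star-shaped graph with a central vertex of self-intersection $-m-1$ and $m$ legs, each a chain of $2m$ vertices of self-intersection $-2$.

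\begin{theorem}\label{thm:main}
Let $m\ge 11$, and let $(Y,\xi)$ be the contact link of a rational singularity with reduced fundamental cycle whose minimal resolution graph contains $G_m$ as a subgraph. Then $(Y,\xi)$ has $m-10$ simply-connected Stein fillings with pairwise distinct second Betti numbers, none of which has the intersection form of a Milnor filling. In particular, these fillings are pairwise non-homeomorphic, and none is homeomorphic to a Milnor filling.
\end{theorem}

The graph $G_m$ is itself the graph of such a singularity, as is any star obtained by lengthening its legs. The corresponding links are Seifert fibered over $S^2$. Taking $m=N+10$ therefore gives all of \cite[Theorem 1.1]{PS}: $N$ fillings for any $N$, Seifert fibered examples, and the extension to every graph that contains the star.

For lens spaces, all Stein fillings of the canonical contact structure are Milnor fillings \cite{Li,NPPc}. Fillings that are not Milnor fillings, called \emph{unexpected} in \cite{PS}, were found for non-rational singularities in \cite{AO}. The first rational examples are those of \cite{PS}, and further examples appear in \cite{BNP,BPS}. In \cite{PS} the fillings are distinguished from Milnor fibers relative to boundary data. As noted in \cite{BNP}, these data can be removed by using the mapping class group of the link \cite{PS2}. We have not found the statement about intersection forms in the literature.

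The proof in \cite{PS} develops a symplectic counterpart of the deformation theory of de Jong and van Straten \cite{dJvS}. It extends wiring diagrams to arrangements of symplectic disks, puts Lefschetz fibrations on the resulting fillings and on the Milnor fibers, and matches their boundary open books by means of graphical homotopies. It then recovers the incidence matrix of an arrangement by gluing in the cap of N\'emethi and Popescu-Pampu \cite{NPP}. Graphs that are not star-shaped require a further recursive construction with bundles of curves.

We avoid all of these steps. Our fillings come from one relation among Dehn twists, applied at the central vertex of $G_m$, so all graphs containing $G_m$ are treated at once. The only topological information we need about a Milnor fiber is its intersection form. The new ingredient is Proposition~\ref{prop:rigid}, which says that this form remembers the arrangement. The $(-2)$-classes on the long legs identify the points of the arrangement, and the rank of the form leaves no room for further intersections.

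We use no result of \cite{PS}, but the overall strategy is theirs. It consists of building fillings from pseudoline arrangements, and obstructing smoothings by rescaling a deformation of a plane curve until it becomes a line arrangement. Our arrangement is a variant of an example of Orevkov described in \cite[Section 7]{PS}, modified so that three linear equations rule it out. Other borrowed ideas are credited where they occur.

\subsection*{Organization of the paper}
Section~\ref{s:cuts} fixes notation and states the results we quote. Section~\ref{s:fillings} constructs the fillings, and Section~\ref{s:lattice} contains the lattice argument. In Section~\ref{s:milnor} we obstruct smoothings and prove Theorem~\ref{thm:main}. Section~\ref{s:comments} compares the range of our examples with that of \cite{PS}.

\section{Resolution graphs, cut systems, and relation to fillings}\label{s:cuts}

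Milnor fibers and planar Lefschetz fibrations have intersection forms of the same combinatorial kind. We first describe these forms and then recall how they arise. Throughout, $H$ is the minimal resolution graph of a rational singularity with reduced fundamental cycle, and $(Y,\xi)$ is the contact link.

\subsection{Cuts and their lattices}
Attach $-v\cdot v-\val(v)$ new leaves to each vertex $v$ of $H$, and call the resulting tree $\hH$. Each old vertex now has valency $-v\cdot v\geq 2$, so the leaves of $\hH$ are exactly the new vertices. Let $B$ be the set of leaves and $E$ the set of edges of $\hH$. Choose any leaf and call it $\infty$.

A \emph{cut} is a nonzero function $u\colon B\to\{0,1\}$ with $u(\infty)=0$. Each edge $e\in E$ defines a \emph{tree cut} $t_e$, equal to $1$ at the leaves that $e$ separates from $\infty$. Write $u\otimes u$ for the function $(a,b)\mapsto u(a)u(b)$ on $B\times B$, and set
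\[
Q=\sum_{e\in E}t_e\otimes t_e .
\]

\begin{definition}
A \emph{cut system} is a finite family $\bu=(u_p)_{p\in P}$ of cuts, with repetitions allowed, such that $\sum_p u_p\otimes u_p=Q$. Its \emph{lattice} is
\[
L(\bu)=\Big\{v\in\Z^P:\ \sum_p v_pu_p=0\Big\},
\]
with the standard dot product. We write $\delta_p$ for the basis vectors of $\Z^P$.
\end{definition}

The indicator function of each leaf other than $\infty$ is a tree cut, so the matrix $Q$ has rank $|B|-1$. Hence the cuts of any cut system span a space of dimension $|B|-1$, and
\begin{equation}\label{eq:rank}
\operatorname{rank}L(\bu)=|P|-|B|+1 .
\end{equation}

\subsection{Milnor fibers from picture deformations}
We use the theory of de Jong and van Straten in the following form.

\begin{theorem}[\cite{dJvS}]\label{thm:djvs}
Let $M$ be a Milnor filling of $(Y,\xi)$. There are a cut system $\bu=(u_p)_{p\in P}$ and holomorphic germs $f_a(x,s)$, $a\in B\setminus\{\infty\}$, vanishing at $(0,0)$, with these properties.
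\begin{enumerate}
\item For $a\ne b$, the function $f_a(x,0)-f_b(x,0)$ vanishes to order exactly $Q(a,b)$ at $x=0$.
\item For small $s\neq0$ there are distinct points $z_p(s)\in\C^2$, $p\in P$, tending to $0$ with $s$, such that $z_p(s)$ lies on the curve $C_a^s=\{y=f_a(x,s)\}$ exactly when $u_p(a)=1$. Near the origin these curves meet pairwise transversally, and only at the points $z_p(s)$.
\item The intersection form on $H_2(M;\Z)$ is the negative of $L(\bu)$.
\end{enumerate}
\end{theorem}

Here is the translation from the language of \cite{dJvS}. Every normal singularity with link $Y$ has graph $H$ \cite{Neu}. Attach to its resolution a $(-1)$-curve for each leaf $a\neq\infty$, with a small disk transverse to it, and blow everything down \cite[Sections 3.1--3.2]{NPP}. The disks become the smooth branches $C^0_a$ of a decorated plane curve germ, with intersection numbers $Q(a,b)$ and weights $Q(a,a)$ \cite[Section 4.4]{dJvS}. The Milnor fiber $M$ comes from a picture deformation of this germ \cite[Theorem 4.4, Lemma 4.7]{dJvS}. The $z_p$ are its marked points, the $u_p$ are the columns of its incidence matrix, and (3) is proved in \cite[Sections 5.1--5.2]{dJvS}.

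\subsection{Stein fillings from planar open books}
For each vertex $v$ of $H$, take a sphere with one hole for each edge of $\hH$ at $v$. Gluing these along the edges of $H$ gives a planar surface $\Sigma$, whose boundary components are indexed by $B$. Each $e\in E$ gives a curve $\gamma_e\subset\Sigma$, which is either a gluing circle or parallel to a boundary component. These curves are disjoint. View $\Sigma$ as a disk with holes, with outer boundary $\infty$. A homologically essential simple closed curve $\gamma$ then defines a cut, equal to $1$ at the holes it encloses. The cut of $\gamma_e$ is $t_e$. Let $\tau_\gamma$ denote the positive Dehn twist about $\gamma$.

\begin{theorem}\label{thm:openbook}
\begin{enumerate}
\item The open book with page $\Sigma$ and monodromy $\prod_{e\in E}\tau_{\gamma_e}$ supports $(Y,\xi)$.
\item Suppose this monodromy is written as a product of positive twists about homologically essential curves, whose cuts form a cut system $\bu$. Then the Lefschetz fibration $W$ with these vanishing cycles is a Stein filling of $(Y,\xi)$. Its intersection form is the negative of $L(\bu)$, and $\pi_1(W)$ is the quotient of $\pi_1(\Sigma)$ by the normal closure of the curves.
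\end{enumerate}
\end{theorem}

Part (1) combines \cite[Theorem 1.1]{GM} with \cite{PaSt}. For the Stein structure in (2), see \cite{LP,AkbOz} and the proof of \cite[Corollary 1.2]{GM}. The intersection form is computed in \cite[Proposition 2.1]{GGP}, and $\pi_1(W)$ is read off from the handle decomposition.

\section{One substitution yields the fillings}\label{s:fillings}

We record an arrangement by its incidences alone, and we encode pseudolines by the allowable sequences of Goodman and Pollack \cite{GP}.

\begin{definition}
An \emph{arrangement} on a finite set $I$, $|I|\geq 3$, is a collection $\cA$ of proper subsets of $I$, each of size at least two, such that every pair of elements of $I$ lies in exactly one of them. The members of $\cA$ are its \emph{points}, and $r_i$ denotes the number of points containing $i$.

A \emph{move} on a word of distinct integers reverses a block of two or more adjacent letters that are in increasing order. An arrangement on $I=\{1,\dots,m\}$ is a \emph{pseudoline arrangement} if its points are the blocks of a sequence of moves taking $1\,2\cdots m$ to $m\cdots2\,1$.
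\end{definition}

Moves never undo an inversion, so any such sequence reverses each pair of letters exactly once. Given functions $u_i$, $i\in I$, and a subset $U\subset I$, put $u_U=\sum_{i\in U}u_i$. Comparing coefficients gives
\begin{equation}\label{eq:quad}
\sum_{U\in\cA}u_U\otimes u_U=u_I\otimes u_I+\sum_{i\in I}(r_i-1)\,u_i\otimes u_i
\end{equation}
for every arrangement $\cA$. For pseudoline arrangements this identity lifts to a generalized lantern relation. The relation is known (see \cite{Hir} for real lines and \cite[Sections 5 and 7]{PS} for pseudolines), and we include its short proof.

\begin{lemma}\label{lem:lantern}
Let $\Pi$ be a disk with $m$ holes, and let $\tau_0$ and $\tau_1,\dots,\tau_m$ be the twists about its outer boundary and its holes. For a pseudoline arrangement $\cA$ on $\{1,\dots,m\}$ there are curves $\alpha_U\subset \Pi$, $U\in\cA$, such that $\alpha_U$ encloses exactly the holes in $U$ and, for a suitable order of the factors,
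\[
\tau_0\prod_{i=1}^m\tau_i^{\,r_i-1}=\prod_{U\in\cA}\tau_{\alpha_U}.
\]
\end{lemma}

\begin{proof}
Number the moves $1,\dots,n$. In the braid group on $m$ strands, let $\Delta_k$ be the positive half-twist on the positions occupied by the $k$th block. In each of the positive braids $\Delta_1\cdots\Delta_n$ and $\Delta_n\cdots\Delta_1$, every two strands cross exactly once. Both therefore equal the half-twist $\Delta$ on all strands \cite{Mat}. Put $\beta_k=\Delta_1\cdots\Delta_{k-1}$ and $F_k=\beta_k\Delta_k^2\beta_k^{-1}$. Then $F_k$ is the Dehn twist about a curve enclosing the punctures labeled by the $k$th block, and the product telescopes:
\[
F_n\cdots F_1=\Delta_1\cdots\Delta_{n-1}\Delta_n^2\Delta_{n-1}\cdots\Delta_1=\Delta^2 .
\]
The kernel of the map from the mapping class group of $\Pi$ to the braid group is generated by the central twists $\tau_1,\dots,\tau_m$. Hence $\prod_U\tau_{\alpha_U}=\tau_0\prod_i\tau_i^{k_i}$ for some integers $k_i$. Filling in all holes except the $i$th turns $\Pi$ into an annulus, where the relation reads $r_i=1+k_i$.
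\end{proof}

From now on, assume that $G_m\subset H$, and let $I=\{1,\dots,m\}$. The central vertex meets $m+1$ edges of $\hH$: the edges $e_1,\dots,e_m$ leading into the legs, and one more edge $e_0$. Choose the leaf $\infty$ beyond $e_0$, and write $t_i=t_{e_i}$. The cuts $t_1,\dots,t_m$ have disjoint supports, and $t_{e_0}=t_I$.

Let $\cA$ be a pseudoline arrangement on $I$. We make a monodromy substitution, as in \cite{EMV}, in the piece $\Pi\subset\Sigma$ belonging to the central vertex. The $i$th leg provides $2m+1$ curves $\gamma_e$ parallel to the $i$th hole of $\Pi$, and $r_i-1\le m-2$. So by Lemma~\ref{lem:lantern} we may delete $\gamma_{e_0}$ and, for each $i$, $r_i-1$ of these parallel curves, and insert the curves $\alpha_U$. The cut of $\alpha_U$ is $t_U$. By \eqref{eq:quad}, the cuts of the new factorization form a cut system, which we call $\bw=(w_p)_{p\in P}$. It has the following properties.
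\begin{enumerate}
\item[(W1)] Each $t_i$ occurs at least $m+3$ times.
\item[(W2)] For $U\subset I$ with $2\le|U|<m$, the cut $t_U$ occurs once if $U\in\cA$, and does not occur otherwise.
\item[(W3)] $|P|=|E|-1-\sum_i(r_i-1)+|\cA|$.
\end{enumerate}
For (W2), note that such a $t_U$ is not a tree cut. Indeed, the support of a tree cut lies in that of some $t_i$, contains that of $t_I$, or is disjoint from that of $t_I$.

\begin{prop}\label{prop:filling}
The new factorization gives a simply-connected Stein filling $W_\cA$ of $(Y,\xi)$. Its intersection form is the negative of $L(\bw)$, and
\[
b_2(W_\cA)=c+\sum_{U\in\cA}\binom{|U|-1}{2},
\]
where $c$ does not depend on $\cA$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:openbook}. Every hole of $\Sigma$ still has a vanishing cycle parallel to it, and these curves normally generate $\pi_1(\Sigma)$. Since $\sum_i r_i=\sum_U|U|$, formula \eqref{eq:rank} and (W3) give $b_2=|E|-|B|+m-\sum_U(|U|-1)$. Finally, $|U|-1=\binom{|U|}2-\binom{|U|-1}2$ and $\sum_U\binom{|U|}2=\binom m2$.
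\end{proof}

\section{The intersection form remembers the arrangement}\label{s:lattice}

This section is purely combinatorial. We show that $\cA$ can be seen in every cut system whose lattice is isometric to $L(\bw)$. An isometry might move the central vertex, or change which of its edges leads to $\infty$, so we use a notion that gives $\infty$ no special role.

\begin{definition}\label{def:contains}
Given distinct leaves $c_0$ and $c_i$, $i\in I$, the \emph{trace} of a cut $u$ is
\[
R(u)=\{i\in I:\ u(c_i)\neq u(c_0)\}.
\]
A cut system $\bu$ \emph{contains} an arrangement $\cA$ on $I$ if the leaves can be chosen so that the traces $R(u_p)$ with $2\le|R(u_p)|<|I|$ are exactly the points of $\cA$, each occurring for a single $p$.
\end{definition}

\begin{prop}\label{prop:rigid}
Let $\bw$ be the cut system of $W_\cA$. Every cut system $\bu$ with $L(\bu)\cong L(\bw)$ contains $\cA$.
\end{prop}

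We first show that a family as large as the family of tree cuts must consist of tree cuts. The underlying bound is related to Kaloti's bound on lengths of planar factorizations \cite{Kal}. The proof by a tour of the leaves is familiar from phylogenetics \cite{SS}.

\begin{lemma}\label{lem:tour}
Let $u_1,\dots,u_n\colon B\to\Z$ be nonzero functions vanishing at $\infty$, with $\sum_k u_k\otimes u_k=Q$ and $n=|E|$. Then each $u_k$ is a tree cut up to sign.
\end{lemma}

\begin{proof}
For leaves $a,b$ we have $\sum_k(u_k(a)-u_k(b))^2=\sum_e(t_e(a)-t_e(b))^2$, which is the distance from $a$ to $b$ in $\hH$. Draw $\hH$ in the plane, and list its leaves $a_j$ in cyclic order. The tour through them runs over each edge twice, so
\[
\sum_{k=1}^n\sum_j\big(u_k(a_j)-u_k(a_{j+1})\big)^2=2|E|=2n .
\]
Each $u_k$ is nonconstant, so it contributes at least $2$, and hence exactly $2$. Thus $\pm u_k$ is a cut whose support $S$ is a cyclic interval, and this holds for every drawing of $\hH$.

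Suppose that the subtrees spanned by $S$ and $B\setminus S$ meet. Then a path joining leaves $a,a'\in S$ meets a path joining leaves $b,b'\notin S$. We can then draw $\hH$ with $a,b,a',b'$ in this cyclic order, which is a contradiction. So the two subtrees are disjoint, and some edge separates them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Write $\bu=(u_q)_{q\in P'}$, and let $\varphi\colon L(\bw)\to L(\bu)$ be an isometry. By \eqref{eq:rank}, $|P'|=|P|$.

\smallskip
\emph{Step 1: the legs.} As in many lattice embedding arguments (for example \cite{Li}), we start with the vectors of square $2$. Cuts are nonnegative and nonzero, so in the lattice of a cut system these vectors are the differences $\delta_p-\delta_{p'}$ of indices carrying the same cut. They form an orthogonal sum of irreducible root systems of type $A$, one for each repeated cut. The map $\varphi$ matches up the irreducible summands, and an isometry of type $A$ root lattices is, up to sign, a bijection of coordinates.

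Let $P_i=\{p: w_p=t_i\}$. We obtain disjoint sets $P_i'\subset P'$, bijections $\pi\colon P_i\to P_i'$, and signs $\varepsilon_i$ such that
\begin{equation}\label{eq:roots}
\varphi(\delta_p-\delta_{p'})=\varepsilon_i(\delta_{\pi(p)}-\delta_{\pi(p')})\qquad\text{for }p,p'\in P_i .
\end{equation}
All indices in $P'_i$ carry the same cut. Let $t'_i$ be $\varepsilon_i$ times this cut, and put $t'_U=\sum_{i\in U}t_i'$.

\smallskip
\emph{Step 2: the points.} Fix an element $p_i$ of each $P_i$. For nonempty $U\subset I$, let $Z_U\subset L(\bw)$ and $Z'_U\subset L(\bu)$ be the sets of lattice vectors of the forms
\[
\sum_{i\in U}\delta_{p_i}+\eta\qquad\text{and}\qquad\sum_{i\in U}\varepsilon_i\delta_{\pi(p_i)}+\eta' ,
\]
where $\eta$ and $\eta'$ have square at most $1$ and vanish on all the $P_i$ and all the $P_i'$, respectively.

We claim that $\varphi(Z_U)=Z_U'$. Let $v\in Z_U$ and $v'=\varphi(v)$. By \eqref{eq:roots}, the number $v_p-\varepsilon_iv'_{\pi(p)}$ is the same for all $p\in P_i$. The vector $v$ has at most one nonzero coordinate in $P_i$, and $v'$ has at most $v\cdot v\le m+1$ nonzero coordinates in total. Since $|P_i|\geq m+3$ by (W1), this number is zero. So $v'$ has the required coordinates on each $P'_i$, and its remaining part has the same square as $\eta$. Thus $v'\in Z'_U$. The same argument applies to $\varphi^{-1}$, which proves the claim.

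Since $t_U\neq0$, an element of $Z_U$ has $\eta=-\delta_p$ for an index $p$ with $w_p=t_U$. In particular $\eta'\ne0$ for all elements of $Z_U'$, which means that $t'_U\neq0$. The elements of $Z'_U$ then correspond to the indices $q\notin\bigcup_iP'_i$ with $u_q=\pm t'_U$. Together with (W2), this gives:
\begin{enumerate}
\item[(a)] $t'_U\ne0$ for every nonempty $U\subset I$.
\item[(b)] For $2\le|U|<m$, there is exactly one index $q\notin\bigcup_iP'_i$ with $u_q=\pm t'_U$ if $U\in\cA$, and there is none otherwise.
\end{enumerate}
For $U\in\cA$, call this index $q_U$. If $U_1\ne U_2$ are points of $\cA$, the elements of $Z_{U_1}$ and $Z_{U_2}$ have product $|U_1\cap U_2|$. So do their images, and hence $q_{U_1}\ne q_{U_2}$.

\smallskip
\emph{Step 3: undoing the substitution.} Delete from $\bu$ the cuts with indices $q_U$, and insert $t'_I$ and $r_i-1$ copies of each $t'_i$. By \eqref{eq:quad}, this does not change $\sum u\otimes u$. The new functions are nonzero by (a), and the new family has $|E|$ members by (W3). Lemma~\ref{lem:tour} shows that $t'_1,\dots,t'_m$ and $t'_0:=-t'_I$ are tree cuts up to sign, and that $u_q$ is a tree cut whenever $q$ is not one of the $q_U$.

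\smallskip
\emph{Step 4: the center.} We have $t'_0+\dots+t'_m=0$. No proper nonempty subsum vanishes: apply (a) to the subsum or to its complement, whichever omits $t'_0$. Call the two components obtained by deleting an edge of $\hH$ \emph{half-trees}. By Step 3, each $t'_i$ differs by a constant from the indicator function of the leaves in some half-tree $\Theta_i$.

For a vertex $v$ of $\hH$, let $g(v)$ be the number of indices $i\in\{0,\dots,m\}$ with $v\in\Theta_i$. The function $g$ is constant on $B$. It is not constant on $\hH$, because otherwise some $\Theta_j$ would be complementary to $\Theta_0$, giving $t'_0+t'_j=0$. Replacing $\varphi$ by $-\varphi$ replaces each $\Theta_i$ by its complement. So we may assume that the minimum of $g$ is less than its value on $B$.

Let $K$ be a maximal subtree on which $g$ attains its minimum. Then $K$ contains no leaf of $\hH$, so the half-trees hanging off $K$ partition $B$. Each of them is one of the $\Theta_i$, because $g$ increases along every edge leaving $K$. The corresponding $t'_i$ have constant sum, and this constant is the value $0$ at $\infty$. So all $m+1$ indices occur, and $\Theta_0,\dots,\Theta_m$ are exactly the half-trees hanging off $K$.

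\smallskip
\emph{Step 5: the traces.} Choose a leaf $c_i\in\Theta_i$ for $i=0,\dots,m$. A cut equal to $\pm t'_U$ has trace $U$. So the index $q_U$ gives the trace $U$, and the indices in $P'_i$ give the trace $\{i\}$.

Suppose that an index $q$ other than the $q_U$ gives a trace $R$ with $2\le|R|<m$. By Step 3, $u_q=t_e$ for some edge $e$. If $e$ were not an edge of $K$, one side of $e$ would lie in a single $\Theta_i$, and we would have $|R|\le1$ or $R=I$. So $e$ lies in $K$, and $u_q$ is constant on the leaves of each $\Theta_i$. Hence $u_q=\pm t'_R$. Now (b) gives $R\in\cA$ and $q=q_R$, a contradiction.
\end{proof}

\section{Fillings that are not Milnor fibers}\label{s:milnor}

We now show that the cut system of a Milnor fiber can contain an arrangement only if complex lines satisfy its incidences. We then exhibit pseudolines for which they cannot.

\subsection{From picture deformations to complex lines}
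The next proposition adapts the rescaling argument of \cite[Section 7]{PS} to Definition~\ref{def:contains}. Here the branches may be tangent, and $c_0$ need not be $\infty$.

\begin{prop}\label{prop:lines}
Suppose that a cut system $\bu$ as in Theorem~\ref{thm:djvs} contains an arrangement $\cA$ on a set $J$. Then there are distinct lines $\ell_i\subset\C^2$, $i\in J$, not all concurrent, such that for each $U\in\cA$ the lines $\ell_i$, $i\in U$, are concurrent.
\end{prop}

\begin{proof}
Let $c_0$ and $c_i$, $i\in J$, be the chosen leaves, and let $x_p=x_p(s)$ be the first coordinate of $z_p(s)$. For distinct leaves $a,b\neq\infty$, put $[a,b]=f_a-f_b$ and $[a,\infty]=-[\infty,a]=1$. By Theorem~\ref{thm:djvs} and Weierstrass preparation, for any two distinct leaves and small $s\ne0$,
\begin{equation}\label{eq:weier}
[a,b]=(\text{unit})\cdot\prod_p(x-x_p)^{u_p(a)u_p(b)} .
\end{equation}
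Here a unit is a holomorphic germ in $(x,s)$ that is nonzero at $(0,0)$. For $i\ne j$ in $J$, put
\[
h_{ij}=\frac{[c_i,c_j]}{[c_i,c_0]\,[c_j,c_0]}=F_j-F_i .
\]
In the second expression $F_i=-f_{c_i}$ if $c_0=\infty$. Otherwise $F_i=1/(f_{c_i}-f_{c_0})$, read as $0$ when $c_i=\infty$. In particular $h_{ij}+h_{jk}=h_{ik}$.

By \eqref{eq:weier}, the factor indexed by $p$ enters $h_{ij}$ with exponent
\[
\big(u_p(c_i)-u_p(c_0)\big)\big(u_p(c_j)-u_p(c_0)\big)-u_p(c_0).
\]
The product here is $1$ if $i,j\in R(u_p)$, and $0$ otherwise. Apart from the indices with $R(u_p)=J$, exactly one index $p(i,j)$ has $i,j\in R(u_p)$. Write $x_{ij}=x_{p(i,j)}$. After cancelling a factor that is independent of $i$ and $j$, we obtain functions
\[
g_{ij}=\theta_{ij}(x,s)\,(x-x_{ij}),\qquad g_{ji}=-g_{ij},\qquad g_{ij}+g_{jk}=g_{ik},
\]
where the $\theta_{ij}$ are units.

For fixed $s$, the $x_{ij}$ are not all equal. To see this, take $i,j,k$ that do not lie in a common point of $\cA$. Among the four leaves $c_0,c_i,c_j,c_k$, the cut $u_{p(i,j)}$ is supported on $\{c_i,c_j\}$ or on $\{c_0,c_k\}$, and $u_{p(i,k)}$ is supported on $\{c_i,c_k\}$ or on $\{c_0,c_j\}$. In every case the two supports share a leaf $a$. The distinct points $z_{p(i,j)}$ and $z_{p(i,k)}$ then lie on the same graph $C_a^s$, so $x_{ij}\neq x_{ik}$.

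Let $x_*$ be one of the $x_{ij}$, and put $\rho=\max|x_{ij}-x_*|>0$. Both $x_*$ and $\rho$ tend to $0$ with $s$. Along some sequence $s\to0$, the ratios $(x_{ij}-x_*)/\rho$ converge to numbers $\zeta_{ij}$. These are not all equal, since one is $0$ and another has modulus $1$. Along this sequence,
\[
\rho^{-1}g_{ij}(x_*+\rho\zeta,s)\ \longrightarrow\ \lambda_{ij}(\zeta)=\theta_{ij}(0,0)\,(\zeta-\zeta_{ij}).
\]
The limits satisfy the same relations as the $g_{ij}$, so $\lambda_{ij}=\lambda_i-\lambda_j$ for some affine functions $\lambda_i$. Let $\ell_i$ be the graph of $\lambda_i$. Since $\theta_{ij}(0,0)\neq0$, the lines $\ell_i$ and $\ell_j$ meet exactly once, over $\zeta_{ij}$. The number $\zeta_{ij}$ is the same for all pairs in a given point of $\cA$, but it is not the same for all pairs in $J$. So the lines have the required properties.
\end{proof}

\subsection{An unexpected pseudoline arrangement}
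Our arrangement consists of three pencils whose centers lie on a common line. It is designed to violate the Thomsen closure condition of web geometry.

\begin{example}\label{ex:web}
The table below takes $1\,2\cdots11$ to $11\cdots2\,1$ by moves. In each row, reverse the bracketed block and then exchange the listed pairs of adjacent letters, in order. This produces the next row.
\[
\begin{array}{l|l}
1\ \ 2\ \ 3\ \ 4\ \ 5\ \ 6\ \ 7\ \ 8\ \ 9\ \ 10\ \ 11 & (5,6),\ (4,6),\ (8,9)\\
1\ \ 2\ \ 3\ \ 6\ \ 4\ \ [5\ \ 7\ \ 9]\ \ 8\ \ 10\ \ 11 & \\
1\ \ 2\ \ 3\ \ 6\ \ 4\ \ 9\ \ 7\ \ [5\ \ 8\ \ 10]\ \ 11 & (4,9)\\
1\ \ 2\ \ [3\ \ 6\ \ 9]\ \ 4\ \ 7\ \ 10\ \ 8\ \ 5\ \ 11 & (2,9),\ (7,10),\ (4,10),\ (3,10)\\
1\ \ 9\ \ [2\ \ 6\ \ 10]\ \ 3\ \ 4\ \ 7\ \ 8\ \ 5\ \ 11 & (4,7),\ (3,7),\ (5,11)\\
1\ \ 9\ \ 10\ \ 6\ \ 2\ \ 7\ \ 3\ \ [4\ \ 8\ \ 11]\ \ 5 & (3,11)\\
1\ \ 9\ \ 10\ \ 6\ \ [2\ \ 7\ \ 11]\ \ 3\ \ 8\ \ 4\ \ 5 & (6,11),\ (3,8),\ (2,8)\\
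{[1\ \ 9\ \ 10\ \ 11]}\ \ 6\ \ 7\ \ 8\ \ 2\ \ 3\ \ 4\ \ 5 & \\
11\ \ 10\ \ 9\ \ [1\ \ 6\ \ 7\ \ 8]\ \ 2\ \ 3\ \ 4\ \ 5 & \\
11\ \ 10\ \ 9\ \ 8\ \ 7\ \ 6\ \ [1\ \ 2\ \ 3\ \ 4\ \ 5] &
\end{array}
\]
Let $\cA_*$ be the resulting pseudoline arrangement. Its points are the nine bracketed blocks and the fifteen listed pairs.
\end{example}

\begin{lemma}\label{lem:web}
If distinct complex lines $\ell_1,\dots,\ell_{11}$ are concurrent as prescribed by each point of $\cA_*$, then all eleven are concurrent.
\end{lemma}

\begin{proof}
Work in the projective plane. The last three blocks give three pencils with centers on $\ell_1$. Suppose two of the centers coincide at a point $O$. Then two of the concurrent lines $\ell_3,\ell_6,\ell_9$ pass through $O$, and hence so does the third. That line meets $\ell_1$ only at $O$, so the third center is also $O$, and all the lines are concurrent.

Suppose instead that the centers are distinct. Send $\ell_1$ to infinity, and choose affine coordinates in which $\ell_k$ is given by $y=n_k$ for $2\le k\le5$, by $x+y=n_k$ for $6\le k\le 8$, and by $x=n_k$ for $9\le k\le11$. The two triple points on each of $\ell_6$, $\ell_7$, $\ell_8$ give
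\[
n_3+n_9=n_2+n_{10},\qquad n_5+n_9=n_2+n_{11},\qquad n_5+n_{10}=n_4+n_{11}.
\]
Therefore $n_5-n_3=n_{11}-n_{10}=n_5-n_4$. So $\ell_3=\ell_4$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $0\le j\le m-11$, define a pseudoline arrangement $\cA_j$ on $\{1,\dots,m\}$ as follows. Append the letters $12,\dots,m$ to every word in Example~\ref{ex:web}, and enlarge the last block to include the first $j$ of them. After this move, exchange adjacent increasing pairs until the word is decreasing.

The points of $\cA_j$ with at least three elements do not depend on $j$, except for one point of size $5+j$. By Proposition~\ref{prop:filling}, the $m-10$ Stein fillings $W_{\cA_j}$ are simply-connected, and $b_2(W_{\cA_j})$ is strictly increasing in $j$.

Suppose that some $W_{\cA_j}$ has the intersection form of a Milnor filling $M$. Let $\bu$ be the cut system of $M$ given by Theorem~\ref{thm:djvs}. By Proposition~\ref{prop:rigid}, $\bu$ contains $\cA_j$. Keeping only the leaves $c_0,\dots,c_{11}$ intersects each trace with $\{1,\dots,11\}$, so $\bu$ contains $\cA_*$. Proposition~\ref{prop:lines} now produces eleven lines that contradict Lemma~\ref{lem:web}.

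Finally, all the forms involved are negative definite, and those of the $W_{\cA_j}$ have positive rank. A homeomorphism between $W_{\cA_j}$ and a Milnor filling would therefore preserve orientation, and hence the intersection form. \qed

\section{Further comments}\label{s:comments}

\begin{remark}
The stars used in \cite{PS} to obtain $N\geq4$ fillings have $2N+5$ sufficiently long legs. For $N\ge5$ we have $2N+5\geq N+10$, so Theorem~\ref{thm:main} gives at least $N$ fillings for these stars. For $N=4$, that is $m=13$, it gives three. A fourth is obtained by reversing the block $1\ 12\ 13$ immediately after the last row of the table in the construction of $\cA_0$. This raises $b_2$ by $1$, while passing to $\cA_1$ or $\cA_2$ raises it by $4$ or $9$.
\end{remark}

\begin{remark}
The long legs are what allow the intersection form to replace the boundary data, through Step 2 of Proposition~\ref{prop:rigid}. The cap argument of \cite{PS} also applies to certain stars with shorter legs, including one with ten legs, and we do not recover those individual examples. We also do not address the other results of \cite{PS}, such as the description of all Stein fillings of these links by disk arrangements.
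\end{remark}

\end{document}
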